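\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the It\^o type formula for the\\
fractional Brownian motion in Brownian time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $Z=X\circ Y$, where $X$ is a two-sided fractional Brownian motion of
index $H$ and $Y$ is an independent Brownian motion. Nourdin and Zeineddine
showed that trapezoidal sums along $Z$ obey the ordinary chain rule if $H>1/6$,
obey a chain rule in law with an additional Wiener integral if $H=1/6$, and may
diverge if $H<1/6$. We give a short, self-contained proof of all three
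statements. The only tool we take from Gaussian analysis is the integration by
parts formula for a finite Gaussian vector. No central limit theorem, chaos
expansion or block decomposition is used.
\end{abstract}

\noindent\textbf{Keywords:} Fractional Brownian motion in Brownian time;
trapezoidal rule; stable convergence; Gaussian integration by parts.

\section{Introduction}

Along a smooth path $x$, any Riemann sums for $\int_0^t f'(x_s)\,dx_s$ converge
to $f(x_t)-f(x_0)$. Along a Brownian path, left-point sums produce It\^o's
correction term, while trapezoidal sums still obey the ordinary chain rule,
because their error on one step is cubic in the increment.

Fractional Brownian motion shows how far this goes. On a grid of mesh $h$, the
error is a sum of about $1/h$ cubes, each of size $h^{3H}$. If their signs cancel
as they would for independent variables, the total has size $h^{3H-1/2}$, which
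points to the threshold $H=\frac16$. This threshold was identified in
\cite{CN,GNRV}. The critical case was settled by Nourdin, R\'eveillac and Swanson
\cite{NRS}: the sums then converge in law, and an independent Brownian motion
appears in the limit.

Khoshnevisan and Lewis \cite{KL} built a trapezoidal integral for Burdzy's
iterated Brownian motion \cite{Bu}, using partitions made of hitting times.
Nourdin and Zeineddine \cite{NZ} extended it to $Z=X\circ Y$, with $X$ a
fractional Brownian motion, and found three regimes (Theorem \ref{main} gives the
precise statement):
\begin{enumerate}
\item for $H>\frac16$, the ordinary chain rule holds;
\item for $H=\frac16$, it holds in law, with a correction proportional to
$\int_0^{Y_t}f'''(X_s)\,dW_s$;
\item for $H<\frac16$, the sums for $\int_0^t Z_s^2\,d^\circ Z_s$ do not converge.
\end{enumerate}

The proof in \cite{NZ} imports limit theorems for weighted variations from
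\cite{NNT,NRS}, adds a moment estimate for multiple Wiener integrals to handle
the random endpoint, and relies on \cite{Ze} for the third regime. Other routes
to the weighted limit theorems have since been found. Binotto, Nourdin and Nualart
\cite{BNN} use big and small blocks, Liu and Tindel \cite{LT} use discrete rough
paths, and Matsuda and Perkowski \cite{MP} treat $H>\frac16$ by stochastic sewing.
The closest work, and the shortest route we know of, is that of Nualart and
Zeineddine \cite{NuZ}, who streamline \cite{BNN} and apply the result to $Z$. They
obtain more than is needed here, namely functional convergence for all odd powers.
Even at a fixed time, however, their argument uses the stable Breuer--Major
theorem, Hermite expansions into multiple Skorohod integrals, Meyer's
inequalities, and a double limit over two partitions.

The proof below needs none of these. It writes each weighted odd power as a
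\emph{first-order} divergence plus a small term. This gives in a few lines an
$L^2$ bound with arbitrary coefficients (Lemma \ref{bessel}), which settles
$H>\frac16$. The same bound, applied to the \emph{derivative} of the cubic
variation, shows that the weights behave like constants under integration by
parts. The limit law can then be read off from the characteristic function
(Proposition \ref{clt}), and the other two regimes follow.

Several ingredients are borrowed, although we prove them all. The cancellation in
Lemma \ref{walk} is due to Khoshnevisan and Lewis \cite{KL}. The expansion at the
midpoint, and the small covariance between a midpoint and its own increment, are
used in \cite{GNRV,BNN,NuZ}. Identity \eqref{iso} is the usual covariance formula
for divergences \cite[Section 1.3]{Nu}. Differentiating a characteristic function
and integrating by parts is the method of \cite{NO,NN}, and our interpolation is a
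variant of that of Nourdin, Nualart and Peccati \cite[Proposition 3.1]{NNP}. The
limit in Proposition \ref{clt} is the cubic, fixed-time case of
\cite[Theorem 1.1]{NuZ}; our contribution is its proof.

Section 2 sets up the notation and states the theorem. Section 3 proves it in five
steps.

\section{Framework and exact statement of the result}

Let $X=(X_s)_{s\in\R}$ be a continuous centered Gaussian process with
\[
E[X_sX_{s'}]=\tfrac12\big(|s|^{2H}+|s'|^{2H}-|s-s'|^{2H}\big),\qquad H\in(0,1).
\]
Let $Y$ be a standard Brownian motion independent of $X$, and put $Z_t=X_{Y_t}$.
For $n\ge1$ write $h=2^{-n/2}$. The successive visits of $Y$ to new points of the
grid $h\Z$ occur at the times
\[
T_{0,n}=0,\qquad T_{k+1,n}=\inf\{s>T_{k,n}:\ |Y_s-Y_{T_{k,n}}|=h\}.
\]
The trapezoidal sums of a function $g:\R\to\R$ are
\[
V_n(g,t)=\sum_{k=0}^{\lfloor 2^nt\rfloor-1}
\tfrac12\big(g(Z_{T_{k,n}})+g(Z_{T_{k+1,n}})\big)\big(Z_{T_{k+1,n}}-Z_{T_{k,n}}\big),
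\]
and $\int_0^tg(Z_s)\,d^\circ Z_s$ denotes their limit when it exists. Set
\[
\rho(r)=\tfrac12\big(|r+1|^{2H}-2|r|^{2H}+|r-1|^{2H}\big)
\quad\text{and, for $H\le\tfrac13$,}\quad
\kappa_3=\Big(6\sum_{r\in\Z}\rho(r)^3\Big)^{1/2}.
\]
For $H=\frac16$ one finds $\kappa_3\simeq2.322$.

Let $W$ be a two-sided Brownian motion independent of $(X,Y)$. Given $(X,Y)$, the
Wiener integral $\int_0^{Y_t}g(X_s)\,dW_s$ is centered Gaussian with variance
$\big|\int_0^{Y_t}g(X_s)^2ds\big|$. We say that $U_n\to U$ \emph{stably in law} if
$E[Ke^{i\lambda U_n}]\to E[Ke^{i\lambda U}]$ for all $\lambda\in\R$ and all bounded
$\sigma(X,Y)$-measurable $K$. Finally, $C_b^\infty$ is the set of smooth real
functions whose derivatives of every order $\ge0$ are bounded.

\begin{thm}[Nourdin and Zeineddine \cite{NZ}]\label{main}
Let $f\in C_b^\infty$ and $t>0$.
\begin{enumerate}
\item For $H>\frac16$, the sums $V_n(f',t)$ converge in probability, and
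\begin{equation}\label{Ito1}
\int_0^tf'(Z_s)\,d^\circ Z_s=f(Z_t)-f(0).
\end{equation}
\item For $H=\frac16$, they converge stably in law, and
\begin{equation}\label{Ito2}
\int_0^tf'(Z_s)\,d^\circ Z_s\overset{\rm law}{=}
f(Z_t)-f(0)+\frac{\kappa_3}{12}\int_0^{Y_t}f'''(X_s)\,dW_s.
\end{equation}
\item For $H<\frac16$,
\begin{equation}\label{Ito3}
|V_n(x\mapsto x^2,t)|\longrightarrow\infty\quad\text{in probability}.
\end{equation}
In particular these sums do not converge in law, stably or otherwise.
\end{enumerate}
\end{thm}

The statement in \cite{NZ} asks only for convergence in law in the second part and
for non-convergence in the third. The forms above take no extra work.

\section{Proof of Theorem \ref{main}}

\subsection{Elements of Gaussian calculus}

Call a functional $F=\phi(X_{s_1},\dots,X_{s_q})$ \emph{smooth} if
$\phi:\R^q\to\mathbb C$ is $C^\infty$ and has polynomial growth, as do all its
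derivatives. If $\xi$ is a real linear combination of values of $X$, put
\[
D_\xi F=\sum_{l=1}^q\partial_l\phi(X_{s_1},\dots,X_{s_q})\,E[X_{s_l}\xi],
\qquad \delta_\xi F=\xi F-D_\xi F.
\]
Thus $D_\xi$ is the derivative in the fixed direction $s\mapsto E[X_s\xi]$. These
derivatives commute and obey the product and chain rules. The integration by parts
formula for a centered Gaussian vector reads $E[\xi F]=E[D_\xi F]$. Applied to a
product of smooth functionals, it gives
\begin{equation}\label{ibp}
E[F\,\delta_\xi U]=E[U\,D_\xi F].
\end{equation}
Since $D_\eta\delta_\xi U=E[\xi\eta]\,U+\delta_\xi D_\eta U$, two applications of
\eqref{ibp} give
\begin{equation}\label{iso}
E[\delta_\xi U\;\delta_\eta V]=E[V\,D_\eta\delta_\xi U]
=E[\xi\eta]\,E[UV]+E[D_\eta U\,D_\xi V].
\end{equation}

\subsection{Notation and reduction of the problem}

Let $N=\lfloor2^nt\rfloor$ and $y_n=Y_{T_{N,n}}$. Given $g$, write
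$w(x,x')=\frac12(g(X_x)+g(X_{x'}))(X_{x'}-X_x)$.

\begin{lemma}\label{walk}
Almost surely $y_n\to Y_t$. Moreover, if $y_n=\pm mh$ with $m\ge0$, then
\[
V_n(g,t)=\sum_{j=0}^{m-1}w(\pm jh,\pm(j+1)h).
\]
\end{lemma}

\begin{proof}
By the strong Markov property and scaling, $T_{N,n}$ is a sum of $N$ independent
copies of $2^{-n}\tau$, where $\tau$ is the exit time of $Y$ from $(-1,1)$. As
$E\tau=1$ and $E\tau^2<\infty$, we get $E[(T_{N,n}-t)^2]=O(2^{-n})$. This is
summable, so $T_{N,n}\to t$ and $y_n\to Y_t$ almost surely.

Denote the sum in the statement by $\Sigma(\pm mh)$. Since $w$ is antisymmetric,
$w(x,x')=\Sigma(x')-\Sigma(x)$ for any two neighbours $x,x'$ in $h\Z$. Hence
$V_n(g,t)=\sum_{k<N}w(Y_{T_{k,n}},Y_{T_{k+1,n}})$ telescopes to $\Sigma(y_n)$.
\end{proof}

From now on we fix a path of $Y$ for which $y_n\to y:=Y_t\ne0$; almost every path
qualifies. By independence, $X$ keeps its law. It suffices to prove the three
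convergences for such a path. Indeed, each is a statement about expectations of
uniformly bounded variables, so it can be integrated over $Y$ by dominated
convergence. Replacing $(X_s)$ by $(X_{-s})$ and $Y$ by $-Y$ changes neither $Z$
nor the law of $X$, so we may assume $y>0$. For large $n$ we then have $y_n=mh$,
where $m=m_n\ge1$ is \emph{deterministic} and $mh\to y$.

Expectations and the norm $\|\cdot\|_2$ now refer to $X$ alone. The indices $j,k$
range over $\{0,\dots,m-1\}$. Constants $C$, and those implicit in $O(\cdot)$, may
depend on the fixed path but not on $n,j,k$; for instance $mh\le C$. Put
\[
\xi_j=\frac{X_{(j+1)h}-X_{jh}}{h^H},\qquad
M_j=\frac{X_{jh}+X_{(j+1)h}}2,\qquad
c_{jk}=E[M_j\xi_k],\qquad \eps=h^{H/2}.
\]
Each $\xi_j$ is standard Gaussian. We write $D_j,\delta_j$ for
$D_{\xi_j},\delta_{\xi_j}$, so that $D_k\xi_j=\rho(j-k)$ and $D_kM_j=c_{jk}$.

In Steps 1 to 3 we assume $H\le\frac13$.

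\subsection{\underline{Step 1}: Covariance estimates}

\begin{lemma}\label{cov}
We have $\sum_{r\in\Z}\rho(r)=0$, $\sum_{r\in\Z}|\rho(r)|=2$ and $\kappa_3>0$.
Furthermore,
\begin{equation}\label{small}
\sup_{s\in\R}\sum_kE[X_s\xi_k]^2\le C\eps^2,\qquad
\max_j\sum_kc_{jk}^2\le C\eps^2,\qquad
\sum_jc_{jj}^2\le C\eps^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta(x)=|x+1|^{2H}-|x|^{2H}$. By the mean value theorem,
$|\beta(x)|\le C(1+|x|)^{2H-1}$. By telescoping,
$\sum_{|r|\le R}\rho(r)=\beta(R)\to0$. Since $\rho(0)=1$, and $\rho(r)<0$ for
$r\ne0$ by concavity, this gives the first two claims. As $\rho$ is even, it also
gives $|\rho(r)|\le\frac12$ for $r\neq0$, whence $\sum_r\rho(r)^3\ge\frac34$.

Next, $\beta(x)^2\le C(1+|x|)^{H-1}$ because $3H\le1$. For any real $x$, each
interval $[l-1,l)$ contains at most two of the $m$ numbers $|k-x|$. Therefore
\[
\sum_k\beta(k-x)^2\le C\sum_{l=1}^ml^{H-1}\le Cm^H\le Ch^{-H}.
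\]
The first and third bounds in \eqref{small} now follow from
\[
E[X_s\xi_k]=\frac{h^H}2\big(\beta(k)-\beta(k-s/h)\big),\qquad
c_{jj}=\frac{E[X_{(j+1)h}^2-X_{jh}^2]}{2h^H}=\frac{h^H}2\beta(j).
\]
The second follows from the first, since $M_j$ is an average of two values of $X$.
\end{proof}

\subsection{\underline{Step 2}: A moment bound for weighted odd powers}

For $p\in\{3,5\}$ we have $x^p=xQ(x)-Q'(x)$, with $Q(x)=x^2+2$ and
$Q(x)=x^4+4x^2+8$ respectively. Hence, for $g\in C_b^\infty$,
\begin{equation}\label{div}
g(M_j)\,\xi_j^p=\delta_ju_j+c_{jj}\,g'(M_j)Q(\xi_j),
\qquad\text{where }u_j=g(M_j)Q(\xi_j).
\end{equation}

\begin{lemma}\label{bessel}
Let $p\in\{3,5\}$ and $g\in C_b^\infty$. There is a constant $C$ such that, for all
$n$ and all real numbers $a_0,\dots,a_{m-1}$,
\[
\Big\|\sum_ja_j\,g(M_j)\,\xi_j^p\Big\|_2^2\le C\sum_ja_j^2.
\]
\end{lemma}

\begin{proof}
The last term of \eqref{div} contributes an $L^2$ norm of at most
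$C\sum_j|a_jc_{jj}|\le C(\sum_ja_j^2)^{1/2}$, by \eqref{small}. For the other term,
we have $\|u_j\|_2\le C$ and
\[
D_ku_j=c_{jk}\,g'(M_j)Q(\xi_j)+\rho(j-k)\,g(M_j)Q'(\xi_j),
\]
so $\sum_k\|D_ku_j\|_2^2\le C$ by Lemma \ref{cov}. By \eqref{iso} and the inequality
$|xx'|\le\frac12(x^2+x'^2)$,
\begin{align*}
\Big\|\sum_ja_j\delta_ju_j\Big\|_2^2
&=\sum_{j,k}a_ja_k\Big(\rho(j-k)E[u_ju_k]+E[D_ku_j\,D_ju_k]\Big)\\
&\le\sum_ja_j^2\Big(2\|u_j\|_2^2+\sum_k\|D_ku_j\|_2^2\Big)\le C\sum_ja_j^2.
\qedhere
\end{align*}
\end{proof}

\subsection{\underline{Step 3}: Limit of the weighted cubic variation}

\begin{prop}\label{clt}
Let $g\in C_b^\infty$ and $A_n(g)=\sqrt h\sum_jg(M_j)\xi_j^3$. For every
$\lambda\in\R$ and every bounded, complex, $\sigma(X)$-measurable $G$,
\[
E\big[Ge^{i\lambda A_n(g)}\big]\longrightarrow
E\Big[G\exp\Big(-\frac{\lambda^2\kappa_3^2}2\int_0^yg(X_s)^2ds\Big)\Big].
\]
\end{prop}

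\begin{proof}
By density in $L^1$ we may take $G=\phi(X_{s_1},\dots,X_{s_q})$, with $\phi$ smooth
and bounded together with its derivatives. Write $A=A_n(g)$ and
\[
S=3h\sum_{j,k}\rho(j-k)\big(3+2\rho(j-k)^2\big)\,g(M_j)g(M_k).
\]
For each fixed $r\in\Z$, the Riemann sum $h\sum_{k-j=r}g(M_j)g(M_k)$ tends to
$\int_0^yg(X_s)^2ds$ by continuity of $X$, and it is bounded uniformly in $r$ and
$n$. Since $\rho$ is summable with sum zero, we get $|S|\le C$ and
$S\to\kappa_3^2\int_0^yg(X_s)^2ds$ almost surely.

For $\theta$ between $0$ and $\lambda$, consider the smooth functional
\[
\Psi_\theta=G\exp\big(i\theta A-\tfrac12(\lambda^2-\theta^2)S\big),
\qquad |\Psi_\theta|\le C.
\]
We must compare $\Psi_\lambda=Ge^{i\lambda A}$ with $\Psi_0=Ge^{-\lambda^2S/2}$.
Since $\frac d{d\theta}E[\Psi_\theta]=E[\Psi_\theta(iA+\theta S)]$, it is enough to
show that, uniformly in $\theta$,
\begin{equation}\label{goal}
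E[\Psi_\theta A]=i\theta\,E[\Psi_\theta S]+O(\eps).
\end{equation}
We drop the index $\theta$; all the bounds below are uniform in it.

\medskip\noindent\emph{(a) The derivative of $\Psi$.} We have
\[
D_jA=3\sqrt h\sum_k\rho(j-k)\,g(M_k)\xi_k^2+B_j,\qquad
B_j=\sqrt h\sum_kc_{kj}\,g'(M_k)\xi_k^3.
\]
The chain rule therefore gives
\begin{equation}\label{DPsi}
D_j\Psi=3i\theta\sqrt h\;\Psi\sum_k\rho(j-k)\,g(M_k)\xi_k^2+R_j,
\qquad |R_j|\le C\big(|B_j|+|D_jS|+|D_jG|\big).
\end{equation}
Lemma \ref{bessel}, applied to $g'$ with coefficients $a_k=c_{kj}$, gives
$\|B_j\|_2^2\le Ch\sum_kc_{kj}^2$. Since $\rho$ is summable,
$|D_jS|\le Ch\sum_k|c_{kj}|$, and so $|D_jS|^2\le Ch\sum_kc_{kj}^2$ as well.
Finally, $|D_jG|^2\le C\sum_{l=1}^qE[X_{s_l}\xi_j]^2$. Summing over $j$ and using
\eqref{small} and $mh\le C$, we obtain
\begin{equation}\label{rest}
\sum_j\|R_j\|_2^2\le C\eps^2.
\end{equation}
In particular $\|D_j\Psi\|_2\le C\sqrt h+\|R_j\|_2\le C\eps$ for every $j$.

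\medskip\noindent\emph{(b) Integration by parts.} By \eqref{div} with $p=3$ and
\eqref{ibp},
\[
E[\Psi A]=\sqrt h\sum_jE\big[g(M_j)(\xi_j^2+2)\,D_j\Psi\big]
+O\Big(\sqrt h\sum_j|c_{jj}|\Big).
\]
Insert \eqref{DPsi}. By the Cauchy--Schwarz inequality, \eqref{small} and
\eqref{rest}, both $\sqrt h\sum_j|c_{jj}|$ and $\sqrt h\sum_j\|R_j\|_2$ are
$O(\eps)$. Thus, with $F_{jk}=\Psi\,g(M_j)g(M_k)$,
\begin{equation}\label{first}
E[\Psi A]=3i\theta h\sum_{j,k}\rho(j-k)\,E\big[F_{jk}(\xi_j^2+2)\xi_k^2\big]+O(\eps).
\end{equation}

\medskip\noindent\emph{(c) Replacing the polynomial by its mean.} Fix $j,k$ and
write $F=F_{jk}$, $\varrho=\rho(j-k)$. By (a) and \eqref{small}, both $\|D_jF\|_2$
and $\|D_kF\|_2$ are $O(\eps)$. Integration by parts then yields
\begin{align*}
E[F\xi_k^2]&=E[D_k(F\xi_k)]=E[F]+O(\eps),\\
E[F\xi_j\xi_k]&=E[D_j(F\xi_k)]=\varrho\,E[F]+O(\eps),\\
E[F\xi_j^2\xi_k^2]&=E[D_j(F\xi_j\xi_k^2)]
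=E[F\xi_k^2]+2\varrho\,E[F\xi_j\xi_k]+O(\eps).
\end{align*}
Hence $E[F(\xi_j^2+2)\xi_k^2]=(3+2\varrho^2)E[F]+O(\eps)$. Substituting this in
\eqref{first} and using $h\sum_{j,k}|\rho(j-k)|\le C$ gives \eqref{goal}.
\end{proof}

\subsection{\underline{Step 4}: Proving (\ref{Ito1}) and (\ref{Ito2})}

Taylor's formula at the midpoint $x=\frac12(a+b)$ gives, uniformly in $a,b\in\R$,
\begin{align*}
\tfrac12\big(f'(a)+f'(b)\big)(b-a)
&=f(b)-f(a)+\tfrac1{12}f'''(x)(b-a)^3\\
&\qquad+\tfrac1{480}f^{(5)}(x)(b-a)^5+O(|b-a|^7).
\end{align*}
By Lemma \ref{walk}, it follows that
\begin{equation}\label{taylor}
V_n(f',t)=f(X_{mh})-f(0)+\frac{h^{3H}}{12}\sum_jf'''(M_j)\xi_j^3
+\frac{h^{5H}}{480}\sum_jf^{(5)}(M_j)\xi_j^5+\mathcal R_n,
\end{equation}
where $E|\mathcal R_n|\le Ch^{7H-1}$. For $H\ge\frac16$ this remainder tends to
zero. Also $f(X_{mh})\to f(X_y)=f(Z_t)$ almost surely.

If $H>\frac13$, the two middle terms of \eqref{taylor} are $O(h^{3H-1})$ in $L^1$ by
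the triangle inequality. If $H\le\frac13$, they are $O(h^{3H-1/2})$ and
$O(h^{5H-1/2})$ in $L^2$, by Lemma \ref{bessel} with $a_j=1$. So both vanish in the
limit whenever $H>\frac16$, which proves \eqref{Ito1}.

If $H=\frac16$, the fifth-order term still vanishes, and $h^{3H}=\sqrt h$. Therefore
\[
V_n(f',t)-\big(f(X_y)-f(0)\big)-A_n(f'''/12)\longrightarrow0\quad\text{in probability}.
\]
Let $K$ be bounded and $\sigma(X,Y)$-measurable; with the path of $Y$ fixed, it is a
function of $X$. Proposition \ref{clt} with $G=Ke^{i\lambda(f(X_y)-f(0))}$ shows that
$E[Ke^{i\lambda V_n(f',t)}]$ converges to
\[
E\Big[K\exp\Big(i\lambda\big(f(X_y)-f(0)\big)
-\frac{\lambda^2}2\Big(\frac{\kappa_3}{12}\Big)^2\int_0^yf'''(X_s)^2ds\Big)\Big].
\]
The exponential is the conditional characteristic function, given $(X,Y)$, of the
right-hand side of \eqref{Ito2}. This proves the stable convergence and \eqref{Ito2}.

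\subsection{\underline{Step 5}: Proving (\ref{Ito3})}

Let $H<\frac16$. Lemma \ref{walk} and the identity
$\frac12(a^2+b^2)(b-a)=\frac13(b^3-a^3)+\frac16(b-a)^3$ give
\[
h^{1/2-3H}\,V_n(x\mapsto x^2,t)=\tfrac13h^{1/2-3H}X_{mh}^3+\tfrac16A_n(1).
\]
The first term on the right tends to zero. By Proposition \ref{clt} with $G=1$, the
second converges in law to a centered Gaussian variable of variance
$\kappa_3^2y/36>0$. This limit has no atom at $0$, and $h^{1/2-3H}\to0$. Hence
$P(|V_n(x\mapsto x^2,t)|\le L)\to0$ for every $L>0$. This is \eqref{Ito3}, and the
proof of Theorem \ref{main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{BNN} G. Binotto, I. Nourdin and D. Nualart (2018). Weak symmetric integrals
with respect to the fractional Brownian motion. \emph{Ann. Probab.} \textbf{46};
arXiv:1606.04046.

\bibitem{Bu} K. Burdzy (1993). Some path properties of iterated Brownian motion. In
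\emph{Seminar on Stochastic Processes}, Birkh\"auser, 67--87.

\bibitem{CN} P. Cheridito and D. Nualart (2005). Stochastic integral of divergence
type with respect to fractional Brownian motion with Hurst parameter $H\in(0,1/2)$.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41}, 1049--1081.

\bibitem{GNRV} M. Gradinaru, I. Nourdin, F. Russo and P. Vallois (2005). $m$-order
integrals and generalized It\^o's formula; the case of a fractional Brownian motion
with any Hurst index. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41},
781--806.

\bibitem{KL} D. Khoshnevisan and T. M. Lewis (1999). Stochastic calculus for Brownian
motion on a Brownian fracture. \emph{Ann. Appl. Probab.} \textbf{9}, 629--667.

\bibitem{LT} Y. Liu and S. Tindel (2017). Discrete rough paths and limit theorems.
arXiv:1707.01783.

\bibitem{MP} T. Matsuda and N. Perkowski (2022). An extension of the stochastic sewing
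lemma and applications to fractional stochastic calculus. arXiv:2206.01686.

\bibitem{NN} I. Nourdin and D. Nualart (2010). Central limit theorems for multiple
Skorohod integrals. \emph{J. Theoret. Probab.} \textbf{23}, 39--64.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati (2016). Quantitative stable limit
theorems on the Wiener space. \emph{Ann. Probab.} \textbf{44}, 1--41.

\bibitem{NNT} I. Nourdin, D. Nualart and C. A. Tudor (2010). Central and non-central
limit theorems for weighted power variations of fractional Brownian motion.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{46}, 1055--1079.

\bibitem{NRS} I. Nourdin, A. R\'eveillac and J. Swanson (2010). The weak Stratonovich
integral with respect to fractional Brownian motion with Hurst parameter $1/6$.
\emph{Electron. J. Probab.} \textbf{15}, 2117--2162.

\bibitem{NZ} I. Nourdin and R. Zeineddine (2014). An It\^o type formula for the
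fractional Brownian motion in Brownian time. \emph{Electron. J. Probab.} \textbf{19};
arXiv:1312.0818.

\bibitem{Nu} D. Nualart (2006). \emph{The Malliavin Calculus and Related Topics},
2nd edition. Springer.

\bibitem{NO} D. Nualart and S. Ortiz-Latorre (2008). Central limit theorems for
multiple stochastic integrals and Malliavin calculus. \emph{Stochastic Process. Appl.}
\textbf{118}, 614--628.

\bibitem{NuZ} D. Nualart and R. Zeineddine (2017). Symmetric weighted odd-power
variations of fractional Brownian motion and applications. arXiv:1711.04085.

\bibitem{Ze} R. Zeineddine (2015). Fluctuations of the power variation of fractional
Brownian motion in Brownian time. \emph{Bernoulli} \textbf{21}, 760--780.

\end{thebibliography}
\end{document}
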